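\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The optimal rate of the penalization method for a nonlinear Neumann PDE with continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate at which penalized equations approximate a semi-linear parabolic system with a nonlinear Neumann boundary condition. The domain is of class $C^2$ and need not be convex, the nonlinearity may depend on the gradient, and the diffusion matrix is uniformly elliptic, with an arbitrary modulus of continuity $\omega$. If $n=\eps^{-2}$ is the penalization parameter, the uniform error is at most
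\[
C\eps\Big[1+\int_\eps^1\omega(r)\exp\Big(C\int_\eps^r\omega(s)^2\frac{ds}s\Big)\frac{dr}r\Big].
\]
For every $\omega$ and every dimension $d\ge2$, an example gives a lower bound of the same form. In particular, the order $n^{-1/2}$ is guaranteed if and only if $\omega$ satisfies the Dini condition, and the optimal order for continuous coefficients is $n^{-1/2+o(1)}$.
\end{abstract}

\textbf{AMS Classification subjects:} 60H30, 60J60, 35K61, 35B25.\medskip

\textbf{Keywords or phrases:} Penalization method; Nonlinear Neumann condition; Rate of convergence; Dini condition; Occupation measure; Riesz product.

\section{Introduction}

Let $G\subset\R^d$ be a bounded open set of class $C^2$, with outward unit normal $\nu$, and let $L=\frac12\sum a_{ij}\partial_{ij}+\sum b_i\partial_i$ be uniformly elliptic. We are interested in the system
\begin{equation}\label{N}
\begin{cases}
\partial_tu+Lu+f(t,x,u,\nabla u)=0&\text{in }[0,T)\times G,\\
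\partial_\nu u+h(t,x,u)=0&\text{on }[0,T)\times\partial G,\\
u(T,\cdot)=g.
\end{cases}
\end{equation}
Pardoux and Zhang \cite{PZ} represented its solution through a reflected diffusion and a generalized backward stochastic differential equation (BSDE for short). The penalization method replaces the reflected diffusion by the solution of
\begin{equation}\label{SDE}
dX_s=[b(s,X_s)-n\delta(X_s)]\,ds+a^{1/2}(s,X_s)\,dB_s,\qquad\delta(x)=2(x-\pi(x)),
\end{equation}
where $\pi(x)$ is a point of $\bar G$ nearest to $x$. This leads to a system on the whole space, with solution $u^n$.

Boufoussi and Van Casteren \cite{BV} proved that $u^n\to u$ for Lipschitz coefficients. Our starting point is the theorem of Bahlali, Maticiuc and Z\u alinescu \cite{BMZ}, which gives pointwise convergence for continuous coefficients, when $G$ is convex and $f$ does not depend on $\nabla u$. Still in convex domains, Bahlali, Boufoussi and Mouchtabih treated measurable coefficients under an assumption of weak uniqueness \cite{BBM1}, and gradient dependent $f$ for Lipschitz, possibly degenerate, coefficients \cite{BBM2}. These theorems give no rate.

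For the paths of (\ref{SDE}) with Lipschitz coefficients, S\l omi\'nski \cite{Sl} obtained the rate $(\log n/n)^{1/4}$ in convex domains and $(\log n/n)^{1/2}$ in convex polyhedra. Rates and boundary layers for related approximations were studied by Alexander and Kim \cite{AK} (a confinement of Fokker--Planck type), by Bensiali and Liandrat \cite{BL} (a volume penalization of the Laplacian) and by Seo, Kim and Choi \cite{SKC} (McKean--Vlasov equations).

Our first main result is a uniform bound for $u^n-u$ in terms of the modulus of continuity $\omega$ of $a$. It does not require convexity, $b$ and $f$ need only be measurable in $(t,x)$, and $f$ may depend on the whole gradient. Our second main result shows that the bound is optimal for every $\omega$, up to the values of the constants. Discontinuous or degenerate matrices are not considered.

The process (\ref{SDE}) spends a time of order $n^{-1/2}$ outside $G$. The error is therefore $n^{-1/2}$ times an integral of second derivatives of $u$ against a measure on the boundary. Under our assumptions these derivatives have no trace, and we estimate the integral scale by scale. The oscillations of the derivatives and of the measure can resonate, which accounts for both integrals in the bound.

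We use several known ideas: the linearization of BSDEs \cite{EPQ}, Caffarelli's approximation by polynomials \cite{Ca}, and mollification at the scale of the distance to the boundary \cite{Li1}. The role of $\int\omega^2\,dr/r$ and the use of Riesz products are inspired by the work of Caffarelli, Fabes, Jerison and Kenig on elliptic measure \cite{CFK,FJK}.

Throughout the paper $\eps=n^{-1/2}$. Space-time carries the parabolic norm $|(s,x)|=|s|^{1/2}+|x|$, and $[v]$ is the Lipschitz constant of $v$ for this norm. In the order $|\gamma|$ of a derivative $\partial^\gamma$, a time derivative counts twice. The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, do not depend on $n$, on the scale $r$ or on the point considered. We fix a smooth $\chi_*:\R\to[0,1]$ equal to $0$ on $(-\infty,-3]$ and to $1$ on $[-2,\infty)$.

Section 2 contains the assumptions and the main results, and the solutions are constructed in Section 3. Section 4 studies the penalized diffusion near the boundary. The upper bound is proved in Section 5 and the lower bound in Section 6.

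\section{Setting of the problem; the main results}

We take $\pi$ Borel. As in \cite{BMZ}, we fix $\ell\in C_b^2(\R^d)$ such that $\ell=0$ and $\nabla\ell=\nu$ on $\partial G$, and $\delta\cdot\nabla\ell\ge0$ on $\R^d$. A truncation of the signed distance has these properties. With $\A_n=\partial_t+L-n\delta\cdot\nabla$, the penalized system is
\begin{equation}\label{P}
\A_nu^n+f(t,x,u^n,\nabla u^n)-n(\delta\cdot\nabla\ell)\,h(t,x,u^n)=0\ \text{ in }[0,T)\times\R^d,\qquad u^n(T,\cdot)=g.
\end{equation}
The unknowns take values in $\R^m$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We assume:

\begin{itemize}
\item[(A$_1$)] \emph{$b(t,x)$ is bounded and Borel; $a(t,x)$ is symmetric, bounded and continuous; and $\omega$ is a modulus such that $|a(t,x)-a(t',x')|\le\omega(|(t-t',x-x')|)$ for $x,x'$ in a neighbourhood of $\bar G$.}
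\item[(A$_2$)] \emph{$a\ge\alpha_0I$ for some $\alpha_0>0$.}
\item[(A$_3$)] \emph{$f$ is Borel and uniformly Lipschitz in its last two variables; $h$ is uniformly Lipschitz in $(x,u)$ and $\frac12$-H\"older in $t$; $f(\cdot,\cdot,0,0)$ and $h(\cdot,\cdot,0)$ are bounded; $g$ is continuous, of polynomial growth, and Lipschitz in a neighbourhood of $\bar G$.}
\end{itemize}
Every continuous $a$ has a modulus as in (A$_1$).

\begin{definition}
A solution of (\ref{N}) is a continuous function on $[0,T]\times\bar G$ which belongs to $W^{1,2}_p((0,T')\times G)$ for all $T'<T$ and $p<\infty$ and satisfies (\ref{N}), the equation holding a.e. Solutions of (\ref{P}) are defined in the same way, locally in $x$, and are required to have polynomial growth.
\end{definition}

When the assumptions of \cite{BMZ} also hold, the It\^o--Krylov formula identifies these solutions with the viscosity solutions defined there by BSDEs. For $C>0$ we put
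\[
\mathcal E_C(\eps)=1+\int_\eps^1\omega(r)\exp\Big(C\int_\eps^r\omega(s)^2\,\frac{ds}s\Big)\frac{dr}r .
\]

\begin{theorem}\label{upper}
Under $\mathrm{(A_1}$--$\mathrm{A_3)}$, systems (\ref{N}) and (\ref{P}) have unique solutions, and there is $C$ such that
\[
\sup_{[0,T]\times\bar G}|u^n-u|\le C\,n^{-1/2}\,\mathcal E_C(n^{-1/2}),\qquad n\ge1 .
\]
\end{theorem}

\begin{theorem}\label{lower}
Let $d\ge2$ and let $\omega$ be any modulus. Take $m=T=1$, $b=0$ and $g=h=0$. There exist a smooth bounded convex $G$ with $0\in\partial G$, a matrix $a(x)$ satisfying $\mathrm{(A_1}$--$\mathrm{A_2)}$ with this $\omega$, a bounded Borel function $f(t,x)$ and $c>0$ such that, for all large $n$,
\[
u^n(0,0)-u(0,0)\ge c\,n^{-1/2}\,\mathcal E_c(n^{-1/2}).
\]
\end{theorem}

\begin{corollary}\label{cor}
$(i)$ Under $\mathrm{(A_1}$--$\mathrm{A_3)}$ the uniform error is at most $n^{-1/2+o(1)}$. It is $O(n^{-1/2})$ under the Dini condition $\int_0^1\omega(r)\,dr/r<\infty$.

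$(ii)$ Let $d\ge2$. If $\omega$ is not Dini, there are data satisfying $\mathrm{(A_1}$--$\mathrm{A_3)}$ and the assumptions of \cite{BMZ} for which $\sqrt n\,|u^n-u|(0,0)$ is unbounded. For every sequence $2\le L_n=n^{o(1)}$ there are such data, with some modulus, for which $\sqrt n\,|u^n-u|(0,0)/L_n$ is unbounded.

$(iii)$ Under the assumptions of \cite{BMZ} alone, where $g$ and $f(t,x,u)$ are continuous and $f$ is monotone in $u$, the convergence $u^n\to u$ is uniform on $[0,T]\times\bar G$.
\end{corollary}

\begin{remark}
Let $\omega(r)=|\log r|^{-\gamma}$ near $0$ and $d\ge2$. The worst order of $\sqrt n\,\sup|u^n-u|$ is $1$ for $\gamma>1$, $\log\log n$ for $\gamma=1$, and $(\log n)^{1-\gamma}$ for $\frac12<\gamma<1$. It is $(\log n)^{\Theta(1)}$ for $\gamma=\frac12$ and $\exp(\Theta((\log n)^{1-2\gamma}))$ for $0<\gamma<\frac12$.
\end{remark}

\section{Construction of the solutions}

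We extend the data to $t<0$ by their values at $t=0$. We use the maximum principle for $W^{1,2}_p$ functions \cite[Ch.~VII]{Li2} and the following linear result (\cite[Theorem 2.1]{DHP}; see also \cite[Ch.~IV]{LSU}). Let $p>d+2$, $F\in L^p$, $[\psi]<\infty$ and $\psi(T,\cdot)=0$. Then the problem
\[
(\partial_t+L)v=F,\qquad\partial_\nu v=\psi,\qquad v(T,\cdot)=0
\]
has a unique solution in $W^{1,2}_p((0,T)\times G)$, of norm at most $C(\|F\|_p+[\psi])$. The same is true with a zero Dirichlet condition.

Cut-off and scaling give the usual local $W^{1,2}_p$ estimates, in $G$ or in a half-space. In particular, let $Q_r$, $r\le1$, be the intersection of the domain with a parabolic ball not meeting $\{t=T\}$. If the equation and the boundary condition hold in $Q_r$, Sobolev's embedding yields
\begin{equation}\label{loc}
[v]_{Q_{r/2}}\le C\sup_{Q_r}\big(r^{-1}|v|+r|F|+|\psi|\big)+Cr[\psi]_{Q_r}.
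\end{equation}

We also need a lifting of normal derivatives. Let $j$ be a mollifier supported in $(0,1)\times B_1$. For a bounded $\psi$ with $[\psi]<\infty$, put
\[
\Psi(s,x,y)=y\int\psi(s-y^2\sigma,x-y\xi)\,j(\sigma,\xi)\,d\sigma\,d\xi,\qquad\mathcal T\psi(s,x)=\Psi(s,x,\ell(x)).
\]
A derivative of order $|\gamma|\ge1$ of the integral is both $O([\psi]\,|y|^{1-|\gamma|})$ and $O(\sup|\psi|\,|y|^{-|\gamma|})$. Hence $\mathcal T\psi=0$ and $\nabla\mathcal T\psi=\psi\nu$ on $\partial G$, and
\[
|\nabla\mathcal T\psi|\le C\sup|\psi|,\qquad|\partial_s\mathcal T\psi|+|D^2\mathcal T\psi|\le C(\sup|\psi|+[\psi]).
\]
At time $s$ only the values of $\psi$ at earlier times are involved.

\begin{lemma}\label{lift}
Let $\varphi$ be bounded with $[\varphi]<\infty$, let $0\le\eps\le1$ and $\tau=T-s+\eps^2$. There is a function $\bar g$ with $\partial_\nu\bar g=-\varphi$ on $\partial G$ such that, for $-T-1\le s<T$ and $x$ near $\bar G$,
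\[
|\bar g-g|\le C\sqrt\tau,\qquad|\nabla\bar g|\le C,\qquad|\partial_s\bar g|+|D^2\bar g|\le C/\sqrt\tau .
\]
\end{lemma}

\begin{proof}
We may suppose $g$ bounded and Lipschitz on $\R^d$. Let $g_s$ be its mollification at scale $\sqrt\tau$. The function $\psi=\varphi+\nabla\ell\cdot\nabla g_s$ is bounded, and $[\psi]\le C/\sqrt\tau$ before time $s$. Take $\bar g=g_s-\chi_*(-3\ell^2/\tau)\,\mathcal T\psi$.
\end{proof}

\begin{proposition}\label{exist}
Systems (\ref{N}) and (\ref{P}) have unique solutions. Moreover $[u]<\infty$, and $u^n$ has polynomial growth uniformly in $n$, with a bound involving only the growth constants of $f,g,h$ and not their Lipschitz constants.
\end{proposition}

\begin{proof}
Let $Z$ be $1+|u^n|^2$, or the squared distance between two solutions of (\ref{P}). Ellipticity absorbs the gradient terms, so that $\A_nZ\ge-C(1+n\delta\cdot\nabla\ell)Z$. Let $\bar G\subset B_M$ and $q\ge3$. Since $x\cdot\delta(x)\ge0$ outside $B_M$, the function
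\[
\Theta=e^{C'(T-t)+(C+1)\ell}\big(1+(|x|^2-M^2)_+^q\big)
\]
satisfies the opposite inequality when $C'$ is large. The maximum principle for $Z/\Theta$, with $q$ large, gives uniqueness and the growth bound. For (\ref{N}) we have $\partial_\nu Z\le CZ$, and the same argument applies.

To construct $u^n$, solve Dirichlet problems in large balls with smooth, compactly supported approximations of $g$. The growth bound holds for them, and interior estimates give a limit. It is continuous at $T$, by comparison of $|u^n-g(x_0)|^2$ with the local barriers $\eta+C_{\eta,n}|x-x_0|^2+C'_{\eta,n}(T-t)$, $\eta>0$.

To construct $u$, take $\bar g$ from Lemma \ref{lift} with $\eps=0$ and $\varphi=h(T,\cdot,g)$ near $\bar G$. Let $v_0$ solve $(\partial_t+L)(v_0+\bar g)=0$ with zero Neumann and terminal data. It is obtained by truncating the source. The maximum principle gives $|v_0|\le C\sqrt{T-t}$, and then (\ref{loc}) gives $[v_0]<\infty$. We look for $u=\bar g+v_0+v$, where
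\[
(\partial_t+L)v=-f(\cdot,u,\nabla u),\qquad\partial_\nu v=h(T,\cdot,g)-h(\cdot,u),\qquad v(T,\cdot)=0 .
\]
Freezing $v$ in the right-hand sides defines a continuous compact map $\mathcal S$ on the space of functions on $[T-\theta,T]\times\bar G$ with $[v]<\infty$ and $v(T,\cdot)=0$. By Sobolev's embedding, $[\mathcal Sv]\le C\theta^{c}(C_g+[v])$, with $C$ independent of $g$. Schauder's theorem gives a solution for some $\theta$ independent of $g$. We repeat this on overlapping intervals and use uniqueness.
\end{proof}

\section{The penalized diffusion near the boundary}\label{sec4}

Let $\rho_0>0$ be small and $G'=\{\operatorname{dist}(\cdot,G)<\rho_0\}$. Let $\rho\in C^2(\overline{G'})$ be the signed distance, negative in $G$, within distance $\rho_0$ of $\partial G$, and let $\rho\le-\rho_0$ elsewhere. In $G'$,
\[
n\delta=\kappa\nabla\rho,\qquad\kappa:=2\rho_+/\eps^2 .
\]
We take $n$ large, fix $(t,x_0)\in[0,T)\times\bar G$, and write
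\[
R=\sqrt{T-t+\eps^2},\qquad\tau_r=T-s+r^2,\qquad\tau=\tau_\eps,\qquad\eps\le r\le R.
\]
Let $X$ be a weak solution of (\ref{SDE}) with $X_t=x_0$, up to the time $S$ which is the minimum of $T$ and the exit time from $G'$. Let $\Gamma$ be a row vector such that
\begin{equation}\label{Gamma}
d\Gamma=\Gamma\Big(A_0\,ds+\sum_iA_i\,dB^i\Big),\qquad|\Gamma_t|=1,\quad|A_0|\le C(1+\kappa(X)),\quad|A_i|\le C,
\end{equation}
with progressively measurable matrices $A_i$. Then $|\Gamma|$ solves a scalar equation of the same type. It\^o's formula for $\rho(X)$ shows that $\int_t^S\kappa\,ds$ has bounded exponential moments of all orders, so $\sup|\Gamma|$ has bounded moments. We define the occupation measures
\[
\int\varphi\,d\bar\lambda=\E\int_t^S\Gamma_s\varphi(s,X_s)\,ds,\qquad\int\varphi\,d\bar\mu=\E\int_t^S|\Gamma_s|\varphi(s,X_s)\,ds .
\]
Thus $\int(1+\kappa)\,d\bar\mu\le C$. By Krylov's estimate these measures are absolutely continuous, and It\^o's formula holds for $\varphi\in W^{1,2}_p$, $p>d+2$ \cite[Ch.~2]{Kr}. It gives, for $t\le t'\le T$,
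\begin{equation}\label{Ito}
\Big|\E(\Gamma\varphi)_{S\wedge t'}-\Gamma_t\varphi(t,x_0)-\int_{s<t'}\A_n\varphi\,d\bar\lambda\Big|\le\int_{s<t'}\mathcal B\varphi\,d\bar\mu,
\end{equation}
where $\mathcal B\varphi:=C((1+\kappa)|\varphi|+|\nabla\varphi|)$. The same holds with $|\Gamma|,\bar\mu$ in place of $\Gamma,\bar\lambda$.

Fix $\beta\in(0,\frac14]$. Put $\hat w_r=e^{\beta\rho/r}$ where $\rho\le0$, and $\hat w_r=e^{\rho/\eps}$ where $\rho>0$.

\begin{lemma}\label{layer}
There is $\alpha\in(0,\frac12)$ such that
\[
\int\tau^{-1/2}\tau_r^{-\alpha}(r^{-1}+\kappa)\,\hat w_r\,d\bar\mu\le CR^{-2\alpha},\qquad\E\big(|\Gamma|e^{\rho(X)/\eps}\big)_{S\wedge t'}\le C\eps^{-2}.
\]
\end{lemma}

\begin{proof}
Let $q(0)=0$ and $q'(\rho)=\frac32-\frac12\tanh(\beta\rho/4r)$. Then $1\le q'\le2$ and $-q''\asymp r^{-1}e^{-\beta|\rho|/2r}$. For a large $M$, let $j$ be a smooth function with $|j|\le1$, equal to $-1$ on $[-M,M]$ and to $\beta/4$ outside $[-M-1,M+1]$. Define $\psi$ by $\psi(-\infty)=0$ and $\psi'(\eta)=\exp\int_0^\eta j$, so that $\psi\asymp\psi'\asymp e^{\beta\eta/4}$. Put
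\[
\Theta=\tau_r^{-\alpha}\psi(\eta),\qquad\eta=q(\rho)/\sqrt{\tau_r},\qquad A=a\nabla\rho\cdot\nabla\rho .
\]
Then
\[
\tau_r^{1+\alpha}\A_n\Theta=\alpha\psi+\psi'\Big[\frac\eta2+\frac A2q'^2j+\sqrt{\tau_r}\Big(\frac A2q''+q'L\rho-\kappa q'\Big)\Big].
\]
Since $\tau_r\ge\eps^2$, we have $\sqrt{\tau_r}\,\kappa q'\ge\eta_+$. If $\tau_r$ is below a small constant, then $A\ge\alpha_0$ where $|\eta|\le M$. Hence, $M$ being large,
\[
\frac\eta2-\frac34\sqrt{\tau_r}\,\kappa q'+\frac A2q'^2j\le-\frac{|\eta|}4+\frac A2q'^2j\le-c .
\]
Moreover $q''$ is bounded where $A<\alpha_0$. For small $\alpha$ and small $\tau_r$ we obtain
\[
\A_n\Theta+\mathcal B\Theta\le-c\,\tau_r^{-1/2}(\kappa+|q''|)\,\Theta+C(1+\kappa).
\]
This also holds when $\tau_r$ is bounded below, because then $\Theta\asymp1$. By (\ref{Ito}),
\[
\E(|\Gamma|\Theta)_{S\wedge t'}+\int\tau_r^{-1/2}(\kappa+|q''|)\,\Theta\,d\bar\mu\le CR^{-2\alpha}.
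\]
On $\{\rho\le0\}$ we have $\Theta\ge c\tau_r^{-\alpha}e^{\beta\rho/2r}$. The second term therefore controls the required integral over $\{\rho\le0,\ T-s\ge r^2\}$. The first term controls it over $\{\rho\le0,\ T-s<r^2\}$, since $\int_{T-r^2}^T\tau^{-1/2}ds\le2r$.

On $\{\rho>0\}$ it suffices to treat $r=\eps$. The second term covers $\{\rho\le M'\eps\}$ for every fixed $M'$. The function $\Theta'=\eps\tau^{-1/2-\alpha}e^{\rho/\eps}$ satisfies
\[
\A_n\Theta'+\mathcal B\Theta'\le\tau^{-1/2-\alpha}e^{\rho/\eps}(C/\eps-\kappa/2),
\]
and $C/\eps\le\kappa/4$ for $\rho\ge M'\eps$ if $M'$ is large. Applying (\ref{Ito}) to $\Theta'$ completes the proof of the first estimate and gives the second.
\end{proof}

We now flatten the boundary. Near a boundary point, taken as the origin with $\nu(0)=e_d$, put
\[
\Phi_i=x_i-\mathcal T(\partial_i\ell)\quad(i<d),\qquad\Phi_d=\rho .
\]
Since $D\Phi(0)=I$, this is a $C^{1,1}$ diffeomorphism onto a small ball, and $D\Phi\nabla\rho=e_d+O(|\rho|)$. We denote the new variables by $(z,y)$, with $z=(s,x')\in\R\times\R^{d-1}$ and $y=\rho$. The matrix $D\Phi\,a\,D\Phi^*$ is again called $a$. We extend it to all $(z,y)$ by nearest point projection; it is uniformly elliptic and has modulus $C\omega$. In these variables
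\begin{equation}\label{flat}
\A_n\varphi=\A\varphi+O\big((1+\kappa y_+)|\nabla\varphi|\big),\qquad\A:=\partial_s+\tfrac12\textstyle\sum a_{ij}\partial_{ij}-\kappa\partial_y .
\end{equation}

Let $\chi\ge0$ be a smooth spatial cut-off supported in the ball and independent of $y$ near $y=0$. Let $\varpi(s)$ be either $\tau^{-1/2}$ or $T-s$. We denote by $\lambda,\mu$ the images of $\bar\lambda,\bar\mu$ in the chart, multiplied by $\varpi\chi$. For functions of $z$ we write
\[
\av\psi=\int\psi\kappa\,d\mu,\qquad\av\psi_\lambda=\int\psi\kappa\,d\lambda .
\]
These play the part of integrals against the boundary local time. We also set
\[
w_r=e^{\beta y/r},\qquad e_r=(r/R)^\alpha .
\]
By Lemma \ref{layer}, $\av1\le C$.

\begin{lemma}\label{adj}
If $\varphi\in W^{1,2}_{\infty,\mathrm{loc}}$ and $|\partial^\gamma\varphi|\le r^{1-|\gamma|}w_r$ for $|\gamma|\le2$, then
$\big|\int\A\varphi\,d\lambda\big|+\big|\int\A\varphi\,d\mu\big|\le Ce_r^2$.
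\end{lemma}

\begin{proof}
Let $\vartheta(s)$ be a cut-off equal to $0$ for $T-s\le r^2$ and to $1$ for $T-s\ge2r^2$. The function $\tilde\varphi=\vartheta\varpi\chi\varphi$ vanishes at $(S,X_S)$ and is $O(r/R)$ at $(t,x_0)$. By (\ref{flat}) and $\kappa y_+w_r\le C\hat w_r$,
\[
|\A_n\tilde\varphi-\varpi\chi\A\varphi|+\mathcal B\tilde\varphi\le C\tau^{-1/2}\frac r{\sqrt{\tau_r}}(r^{-1}+\kappa)\hat w_r .
\]
As $r/\sqrt{\tau_r}\le r^{2\alpha}\tau_r^{-\alpha}$, the claim follows from (\ref{Ito}) and Lemma \ref{layer}.
\end{proof}

The next three lemmas come from particular choices of $\varphi$. Let $c_0>0$ be small, in terms of $d$, $\beta$ and the ellipticity bounds. A function $W(z)$ with $0<W\le C/e_r$ is called an \emph{$r$-weight} if it satisfies one of the conditions
\begin{align}
|\partial^\gamma W|&\le c_0r^{-|\gamma|}W\quad\text{for }1\le|\gamma|\le2,\label{W1}\\
W(z')&\le CW(z)(1+|z-z'|/r)^3\quad\text{for all }z,z'.\label{W2}
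\end{align}

\begin{lemma}\label{comp}
Every $r$-weight satisfies $\int(r^{-1}+\kappa)w_rW\,d\mu\le C(\av W+e_r)$.
\end{lemma}

\begin{proof}
Under (\ref{W2}), convolve $W$ with the kernel $(1+s^2+|x'|^4)^{-d-4}$, normalized and dilated to the scale $Mr$. For a large constant $M$ the result is comparable to $W$ and satisfies (\ref{W1}). So we assume (\ref{W1}).

For $\varphi=rw_rW$ we have $\A\varphi\ge(c/r-\beta\kappa)w_rW$, because $c_0$ is small. By Lemma \ref{adj}, it remains to bound $\int\kappa w_rW\,d\mu$. Take $\varphi=r\theta(y/r)W$, where $\theta$ is smooth and nondecreasing, $\theta(\eta)=0$ for $\eta\le1$ and $\theta(\eta)=e^{\beta\eta}$ for $\eta\ge2$. Since $\kappa\ge2y_+/r^2$, for a large constant $M$ we get
\[
\A\varphi\le C\kappa W-\tfrac\beta2\,\kappa w_rW\one_{y\ge Mr}.
\]
Lemma \ref{adj} bounds the integral over $\{y\ge Mr\}$, and the rest is at most $C\av W$.
\end{proof}

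Fix a real Schwartz function $K(z)$ whose Fourier transform has compact support and equals $1$ near $0$. Put $K_r(z)=r^{-d-1}K(s/r^2,x'/r)$. Fix also a real Schwartz function $J$, whose Fourier transform has compact support away from $0$, such that $J*(K_{1/2}-K)=K_{1/2}-K$, and define $J_r$ likewise. The following lemma shows that a function oscillating at scale $r$ has a small boundary integral.

\begin{lemma}\label{cancel}
Let $\beta$ be small enough, in terms of $J$ and the ellipticity bounds. Let $W$ be an $r$-weight satisfying (\ref{W2}). Suppose that $\psi=J_r*\psi$, $|\psi|\le CW$, $|\mathfrak m|\le C$ and $|\mathfrak m(z)-\mathfrak m(z')|\le C\omega(r)(1+|z-z'|/r)^3$. Then
\[
|\av{\mathfrak m\psi}|+|\av{\mathfrak m\psi}_\lambda|\le C(\omega(r)+\eps/r)\av W+Ce_r .
\]
\end{lemma}

\begin{proof}
We have $\mathfrak m\psi=\psi_1+O(\omega(r)W)$, where $\psi_1=J_r*(\mathfrak m\psi)$. It suffices to treat $\psi_1$.

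Let $A$ be a constant value of $a$. For $(\sigma,\xi)\ne0$ put $l=\sum_{j<d}A_{jd}\xi_j/A_{dd}$ and
\[
p=-il+\Big(\frac{\sum_{j,k<d}A_{jk}\xi_j\xi_k-2i\sigma}{A_{dd}}-l^2\Big)^{1/2}.
\]
The function $e^{i\sigma s+i\xi\cdot x'+py}$ is annihilated by $\partial_s+\frac12\sum A_{jk}\partial_{jk}$. The radicand is nonzero and has nonnegative real part. Hence $p$ is smooth, and $\Re p\ge2\beta$ on the support of $\hat J$ if $\beta$ is small. For $y\le0$, let $J^A(\cdot,y)$ have Fourier transform $\hat Je^{py}/p$. Then $\partial_yJ^A(\cdot,0)=J$, and $J^A$ and its derivatives are $O((1+|z|)^{-M}e^{3\beta y/2})$ for every $M$. Define
\[
\varphi(z,y)=r^{-d}\int J^{a(\bar z,0)}\Big(\frac{s-\bar s}{r^2},\frac{x'-\bar x'}r,\frac yr\Big)(\mathfrak m\psi)(\bar z)\,d\bar z\qquad(y\le0),
\]
and $\varphi(z,y)=\varphi(z,0)+y\psi_1(z)$ for $y>0$. By Lemma \ref{adj}, the integrals of $\A\varphi$ are $O(e_r)$.

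For $y<0$ only the difference $a(z,y)-a(\bar z,0)$ contributes to $\A\varphi$, so $\A\varphi=O(\omega(r)r^{-1}w_rW)$. For $y>0$ we have $\A\varphi=-\kappa\psi_1+O(r^{-1}w_\eps W)$. We conclude by Lemma \ref{comp} at the scales $r$ and $\eps$.
\end{proof}

Let $\bar a(z)$ be a standard mollification of $a(\cdot,0)$ at scale $\eps$. Then $|\bar a(z)-a(z,y)|\le C\omega(\eps)(1+|y|/\eps)$, and $|\partial^\gamma\bar a|\le C\omega(\eps)\eps^{-|\gamma|}$ for $|\gamma|\ge1$.

\begin{lemma}\label{outer}
Let $W$ be an $\eps$-weight. If $\omega(\eps)|\psi|\le CW$ and $|\partial^\gamma\psi|\le C\eps^{-|\gamma|}W$ for $1\le|\gamma|\le2$, then
\[
\frac1\eps\int_{y>0}\psi(z)\,d\lambda=\Big\langle\sqrt{\frac\pi{2a_{dd}(\cdot,0)}}\;\psi\Big\rangle_\lambda+O\big(\av W+e_\eps+e_\eps^2\sup|\psi|\big).
\]
If $a=I$ on $\{y\ge0\}$, the first assumption on $\psi$ is not needed and the constant does not depend on $\omega$.
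\end{lemma}

\begin{proof}
Let $\theta=0$ on $(-\infty,0]$ and $\theta'(\eta)=2e^{2\eta^2}\int_\eta^\infty(\sqrt{2\pi}\,\sigma-1)e^{-2\sigma^2}d\sigma$ for $\eta\ge0$. Then $\theta'(0)=0$, $\theta'$ is bounded, and $\frac12\theta''-2\eta\theta'=1-\sqrt{2\pi}\,\eta$ for $\eta>0$. The function $\varphi=\eps\,\theta\big(y/(\eps\sqrt{\bar a_{dd}})\big)\psi$ satisfies
\[
\A\varphi=\eps^{-1}\one_{y>0}\,\psi-\kappa\sqrt{\frac\pi{2a_{dd}(\cdot,0)}}\;\psi+O(\eps^{-1}w_\eps W).
\]
Apply Lemmas \ref{adj} and \ref{comp}. The quantity $\omega(\eps)|\psi|$ enters only through $a-\bar a$ and the derivatives of $\bar a$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

By Proposition \ref{exist} we may take $n$ large. We shall use the identity
\begin{equation}\label{expE}
\exp\Big(C\int_\eps^1\omega^2\frac{dr}r\Big)=1+C\int_\eps^1\omega(r)^2\exp\Big(C\int_\eps^r\omega^2\frac{ds}s\Big)\frac{dr}r=O(\mathcal E_C(\eps)).
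\end{equation}
The modulus $\tilde\omega(r)=\int_0^1\min\{1,(r/s)^{1/4}\}\,d\omega(s)$ dominates $\omega$ on $[0,1]$, and $\int_0^1(\tilde\omega-\omega)\,dr/r=4\omega(1)$. By (\ref{expE}), replacing $\omega$ by a multiple of $\tilde\omega$ changes only the constants in the theorem. So we assume that $\omega$ is bounded and that $\omega(r)/r^{1/4}$ is nonincreasing.

We first show that the second derivatives of a solution vary slowly from one scale to the next.

\begin{lemma}\label{reg}
Let $v$ be a real function on $\{y\le0\}$, locally in $W^{1,2}_p$ for all $p$, with $\partial_yv(\cdot,0)=0$, $|v|\le CR^2$ and $|\A v|\le C$. Put
\[
V_r=K_r*v(\cdot,0),\qquad H_r=(\partial_sV_r,D^2_{x'}V_r),\qquad W_r=1+\omega(r)|H_r| .
\]
$(i)$ We have $|H_r|\le C/e_r$, $|\partial^\gamma H_r|\le Cr^{-|\gamma|}W_r$ for $1\le|\gamma|\le2$, and
\begin{equation}\label{osc}
|H_{r'}(z')-H_r(z)|\le CW_r(z)(1+|z-z'|/r)^3,\qquad r'\in\{r,r/2\}.
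\end{equation}
In particular $W_r$ is an $r$-weight satisfying (\ref{W2}).

\noindent$(ii)$ Let $q=\partial_sV_\eps+\frac12\sum_{i,j<d}\bar a_{ij}\partial_{ij}V_\eps$ and $U=V_\eps-y^2q/\bar a_{dd}$. Define $v^\eps=v+\chi_*(3y/\eps)(U-v)$ for $y\le0$, and $v^\eps=V_\eps$ for $y>0$. Then
\[
\A v^\eps=\one_{y>0}\,q+O(w_\eps W_\eps)\qquad\text{for }y>-\eps .
\]
\end{lemma}

\begin{proof}
Fix $z$. Let $D$ be the parabolic distance to $(z,0)$, and $Q_r=\{D<r,\ y\le0\}$. Let $\mathcal P$ be the space of polynomials $P=P(\cdot,0)+\mathrm{const}\cdot y^2$ of parabolic degree at most $2$ which are annihilated by $\partial_s+\frac12\sum a_{ij}(z,0)\partial_{ij}$. Put $\|P\|=|(\partial_sP,D^2_{x'}P)|$. The equation gives $|\partial_{yy}P|\le C\|P\|$.

\emph{Step 1.} There are $\theta\le1/16$ and $\eta,r_*>0$ with the following property. If $r\le r_*$, and $\varphi$ satisfies $|\varphi|\le r^2$, $|\A\varphi|\le\eta$ and $\partial_y\varphi(\cdot,0)=0$ in $Q_r$, then some $P\in\mathcal P$ satisfies
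\[
|P|\le C(r+D)^2,\qquad|\varphi-P|\le\theta^{5/2}r^2\ \text{ in }Q_{\theta r}.
\]
Indeed, rescale to $r=1$ and consider a sequence along which $\eta,r_*\to0$. By the local $W^{1,2}_p$ estimates, a subsequence converges uniformly in $Q_{1/2}$ to a bounded solution of a homogeneous problem with constant coefficients. Such solutions are smooth, with uniform bounds. The Taylor polynomial of the limit has the required form and approximates it within $C\theta^3\le\frac12\theta^{5/2}$ in $Q_\theta$, if $\theta$ is small. A vanishing change of the coefficient of $s$ puts it in $\mathcal P$.

\emph{Step 2.} Let $r_j=\theta^j\min(R,r_*)$. Dividing $v$ by a constant, we may assume $|v|\le r_0^2$ and $|\A v|\le1$. Starting from $P_0=0$, we construct $P_j\in\mathcal P$ such that
\[
|v-P_j|\le C_1M_jr_j^2\ \text{ in }Q_{r_j},\qquad M_j:=1+\omega(r_j)\|P_j\| .
\]
If $C_1$ is large, $|\A(v-P_j)|\le\eta C_1M_j$ in $Q_{r_j}$. Step 1 then gives $P_{j+1}$ with
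\[
|P_{j+1}-P_j|\le CM_j(r_j+D)^2,\qquad|v-P_{j+1}|\le\theta^{1/2}C_1M_jr_{j+1}^2\ \text{ in }Q_{r_{j+1}}.
\]
In particular $\|P_{j+1}-P_j\|\le CM_j$, with $C$ independent of $r_*$. Since $\theta^{1/4}\omega(r_j)\le\omega(r_{j+1})\le\omega(r_j)\le\omega(r_*)$, for small $r_*$ we obtain
\[
\theta^{1/2}M_j\le\tfrac12\theta^{1/4}M_j\le M_{j+1}\le\theta^{-\alpha}M_j .
\]
The lower bound closes the induction. It also gives, for $i\le j$,
\[
|v-P_j|\le Cr_i^2\sum_{l=i}^jM_l\le Cr_i^2(r_i/r_j)^{1/2}M_j\quad\text{in }Q_{r_i}.
\]
Outside $Q_{r_0}$ we use $|v|\le r_0^2$ in the same way. The upper bound gives $\|P_j\|\le C\theta^{-\alpha j}$. Choosing $r_j\asymp r$, we have found $P\in\mathcal P$ such that
\begin{equation}\label{poly}
\|P\|\le C/e_r,\qquad|v-P|\le CMr^2(1+D/r)^{5/2},\qquad M:=1+\omega(r)\|P\| .
\end{equation}

\emph{Step 3.} Convolution with $K_{r'}$ preserves polynomials. By (\ref{poly}), for $|\gamma|\le4$,
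\begin{equation}\label{conv}
|\partial^\gamma(V_{r'}-P(\cdot,0))(z')|\le CMr^{2-|\gamma|}(1+|z-z'|/r)^{5/2}.
\end{equation}
Hence $M\le W_r(z)+C\omega(r)M$, and $M\le CW_r(z)$ if $r$ is below a small constant. For larger $r$ this holds because $M\le C$. Now $(i)$ follows from (\ref{conv}).

For $(ii)$ take $r=\eps$ and $-\eps<y\le0$. By (\ref{poly}) and (\ref{loc}), $|v-P|+\eps|\nabla(v-P)|\le C\eps^2W_\eps(z)$ at $(z,y)$. The same bound holds for $U-P$, by (\ref{conv}) and the equation for $P$. By $(i)$, the derivatives of $q/\bar a_{dd}$ of order $1\le|\gamma|\le2$ are $O(\eps^{-|\gamma|}W_\eps)$. Therefore $\A U=q-a_{dd}q/\bar a_{dd}+O(W_\eps)=O(W_\eps)$, and $\A v^\eps=O(W_\eps)$. The function $v^\eps$ and its gradient are continuous across $y=0$. For $y>0$, $|\A v^\eps-q|\le C|a-\bar a|\,|H_\eps|\le Cw_\eps W_\eps$.
\end{proof}

The next proposition is the central estimate.

\begin{proposition}\label{key}
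In the setting of Lemma \ref{reg}, $\big|\int_{y>-\eps}\A v^\eps\,d\lambda\big|\le C\eps\,\mathcal E_C(\eps)$.
\end{proposition}

\begin{proof}
Let $\mathfrak m_0=\sqrt{\pi/(2a_{dd})}\,\big(1,(a_{ij}/2)_{i,j<d}\big)$, evaluated at $(z,0)$. By Lemmas \ref{reg}, \ref{comp} and \ref{outer},
\begin{equation}\label{first}
\frac1\eps\int_{y>-\eps}\A v^\eps\,d\lambda=\av{\mathfrak m_0\cdot H_\eps}_\lambda+O(\av{W_\eps}+1).
\end{equation}
Let $r_k=2^{k_*-k}\eps$ for $0\le k\le k_*$, where $R/2<r_0\le R$. We write $H_k,W_k,\omega_k,e_k$ for the quantities at scale $r_k$. Consider the convex functions
\[
F_k(H)=\sqrt{\omega_k^{-2}+|H|^2}-\omega_k^{-1}.
\]
They satisfy $F_{k+1}\le F_k$, $|\nabla F_k|\le1$, $W_k\le2+\omega_kF_k(H_k)$, and
\[
|\nabla F_k(H')-\nabla F_k(H)|\le\frac{C\omega_k|H'-H|}{1+\omega_k|H|}.
\]
By (\ref{osc}) it follows that
\begin{equation}\label{taylor}
F_{k+1}(H_{k+1})\le F_k(H_k)+\nabla F_k(H_k)\cdot(H_{k+1}-H_k)+C\omega_kW_k .
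\end{equation}
It also follows that Lemma \ref{cancel} applies to $\psi=H_{k+1}-H_k$ with $\mathfrak m=\nabla F_k(H_k)$. That lemma applies with $\mathfrak m=\mathfrak m_0$ as well. Put
\[
N_k=\av{F_k(H_k)}+|\av{\mathfrak m_0\cdot H_k}_\lambda| .
\]
Then $N_0\le C$ and $\av{W_k}\le C+\omega_kN_k$. Lemma \ref{cancel} and (\ref{taylor}) give
\[
N_{k+1}\le N_k+C(\omega_k+\eps/r_k)(1+\omega_kN_k)+Ce_k .
\]
The sums of $\eps/r_k$ and of $e_k$ are bounded. By the discrete Gronwall lemma and (\ref{expE}),
\[
N_{k_*}\le C\exp\Big(C\sum_{j<k_*}\omega_j^2\Big)+C\sum_{k<k_*}\omega_k\exp\Big(C\sum_{k<j<k_*}\omega_j^2\Big)\le C'\mathcal E_{C'}(\eps).
\]
This bounds the right-hand side of (\ref{first}).
\end{proof}

We can now finish the proof of Theorem \ref{upper}.\medskip

\noindent\emph{Step 1. An approximate solution.} Let $\hat u$ be a bounded extension of $u$ from $[-T-1,T]\times\bar G$ with $[\hat u]<\infty$. Take $\bar g$ from Lemma \ref{lift} with $\varphi=h(\cdot,\hat u)$. In $G$ we have
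\[
|u-\bar g|\le C\sqrt\tau,\qquad[u-\bar g]\le C,\qquad|(\partial_s+L)(u-\bar g)|\le C/\sqrt\tau,
\]
and $\partial_\nu(u-\bar g)=0$ on $\partial G$. Let $\vartheta(s)$ equal $1$ on $[t,T-2\eps^2]$ and vanish outside $[t-R^2,T-\eps^2]$, with $|\vartheta'|\le C/\tau$.

Cover $\partial G$ by finitely many charts, numbered by $j\ge1$. Normalizing cut-offs which are independent of $y$ near $y=0$, we obtain a $C^{1,1}$ partition of unity $(\zeta_j)_{j\ge0}$ on $\bar G$ with $\partial_\nu\zeta_j=0$, where $\zeta_0$ has compact support in $G$. Choose the cut-off $\chi_j$ of chart $j$ equal to $1$ on the support of $\zeta_j$, and take $\varpi=\tau^{-1/2}$. In chart $j$, the components of
\[
v_j=\sqrt\tau\,\vartheta\zeta_j(u-\bar g),
\]
extended by zero, satisfy the assumptions of Lemma \ref{reg}. On $[t,T]\times G'$ put
\[
\tilde u=\bar g+\vartheta\zeta_0(u-\bar g)+\tau^{-1/2}\sum_{j\ge1}\chi_jv_j^\eps .
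\]
We have $|v_j|\le C\tau$, and the increment of $v_j$ over a parabolic distance $D$ is at most $C(\sqrt\tau+D)D$. So the corresponding $V_\eps$ satisfies $|V_\eps-v_j(\cdot,0)|\le C\eps\sqrt\tau$ and $|\partial^\gamma V_\eps|\le C\eps^{1-|\gamma|}\sqrt\tau$ for $1\le|\gamma|\le3$. Hence $|v_j^\eps|\le C\tau$ and $|\nabla v_j^\eps|\le C\sqrt\tau$. Since $\tilde u=\bar g+\vartheta(u-\bar g)$ for $\rho\le-\eps$, we deduce
\begin{equation}\label{close}
|\nabla\tilde u|\le C,\qquad|\tilde u-\hat u|\le C(\eps+\rho_+),\qquad|\tilde u(T,\cdot)-g|\le C\eps .
\end{equation}

\noindent\emph{Step 2. The residual.} Let $\mathcal R$ be the left-hand side of the equation in (\ref{P}), evaluated at $\tilde u$. For $\rho\le-\eps$ it vanishes if $T-s\ge2\eps^2$, and is $O(1/\eps)$ otherwise. For $\rho>0$, the boundary condition for $\bar g$ and (\ref{close}) give
\[
\kappa\,\big|\nabla\rho\cdot\nabla\bar g+(\nabla\rho\cdot\nabla\ell)\,h(\cdot,\tilde u)\big|\le C\kappa(\eps+\rho)\tau^{-1/2}\le C\tau^{-1/2}\hat w_\eps .
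\]
Using (\ref{flat}), the bounds of Step 1 and $|\partial_y\chi_j|\le C|y|$, we get
\begin{equation}\label{res}
\mathcal R=\one_{\rho>-\eps}\,\tau^{-1/2}\sum_{j\ge1}\chi_j\A v_j^\eps+O(\tau^{-1/2}\hat w_\eps)+O(\eps^{-1}\one_{T-s\le2\eps^2}).
\end{equation}

\noindent\emph{Step 3. Linearization.} By (A$_3$), the difference $Y=u^n-\tilde u$ satisfies
\[
\A_nY+A_0Y+\sum_{i,l}A_i\,(a^{1/2})_{il}\,\partial_lY=-\mathcal R
\]
for some Borel matrices with $|A_0|\le C(1+\kappa)$ and $|A_i|\le C$. Define $\Gamma$ by (\ref{Gamma}), with $\Gamma_tY(t,x_0)=|Y(t,x_0)|$. It\^o's formula gives
\begin{equation}\label{rep}
\Gamma_tY(t,x_0)=\E[\Gamma_SY(S,X_S)]+\int\mathcal R\,d\bar\lambda .
\end{equation}
The expectation is $O(\eps)$, by (\ref{close}), the boundedness of $Y$ and the second estimate of Lemma \ref{layer}. The two error terms in (\ref{res}) have integrals $O(\eps)$, by Lemma \ref{layer} and $\E\sup|\Gamma|\le C$. Proposition \ref{key} bounds the integral of the main term by $C\eps\,\mathcal E_C(\eps)$. Since $|\tilde u-u|(t,x_0)\le C\eps$, the theorem is proved.\ \rule{0.5em}{0.5em}

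\section{Proof of Theorem \ref{lower}}

Write $\xi=x_1$ and $y=x_d$. Let $G\subset\{y<0\}$ be a smooth bounded convex set containing $B_2\cap\{y<0\}$. We use Section \ref{sec4} with $(t,x_0)=(0,0)$, $\Gamma=1$, $\beta=\frac14$, the identity chart, $\varpi=1-s$, and $\chi=1$ near $0$. Thus $\lambda=\mu$ and $R\asymp1$.

The construction depends on two large numbers $N,H_0$ and on a small number $\eta$, which is chosen last. Put
\[
r_k=N^{-k},\qquad\eta_k=\eta\,\omega(r_k),\qquad e_k=e_{r_k}.
\]
We require $N\ge8$, $\eta_1\le\min(N^{-2},1/H_0)$ and $1+\eta_1\le N^\alpha$. The matrix will satisfy $\frac12I\le a\le2I$, and $a=I$ for $y\ge0$. Consequently $\alpha$ and the constants of Lemmas \ref{layer}, \ref{adj}, \ref{comp} and \ref{outer} do not depend on $N,H_0,\eta$. \emph{The same is true of all the constants below, until the last sentence of Step 5.}

We first check that
\begin{equation}\label{mass}
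\av1\ge c\quad\text{for large }n.
\end{equation}
Choose $\varrho>0$ with $\chi=1$ on $B_{4\varrho}$, and let $\varphi=e^{Ms}(\varrho^2-|x'|^2-(y-4\varrho s)^2)_+^3$. For large $M$ we have $(\partial_s+L)\varphi\ge0$. It\^o's formula gives $\varrho^6\le\E\varphi(S\wedge\frac12,X_{S\wedge1/2})+C\av1$. The function $\varphi(\frac12,\cdot)$ is supported in $\{y\ge\varrho\}$, so the expectation tends to $0$ by Lemma \ref{layer}.\medskip

\noindent\emph{Step 1. A Riesz product.} Starting from the constant $H_0$, define entire functions by
\[
D_k(\zeta)=\eta_kH_{k-1}(\zeta)\cos\frac\zeta{r_k}+\sin\frac\zeta{r_k},\qquad H_k=H_{k-1}+D_k,
\]
\[
Z_k=\eta_kH_{k-1}+i,\qquad F_k(\zeta)=Z_k(\zeta)e^{-i\zeta/r_k}.
\]
On the real axis put $W_k=|Z_k|$ and $s_k=\Im F_k/W_k=\sin(\arg Z_k-\xi/r_k)$. There $D_k=\Re F_k$, so $|D_k|\le W_k$. We claim that, for $\xi\in\R$ and $\zeta\in\mathbb C$,
\begin{equation}\label{Z}
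W_k\le2\prod_{j<k}(1+\eta_j),\qquad|Z_k(\xi+\zeta)-Z_k(\xi)|\le2W_k(\xi)\big(e^{2|\zeta|/Nr_k}-1\big).
\end{equation}

For $j<k$ let $M_j=\eta_k^{-1}+|H_j(\xi)|$. Since $\eta_j\ge\eta_k$, we have $1+\eta_j|H_{j-1}(\xi)|\le\eta_jM_{j-1}$. Hence $|M_j-M_{j-1}|\le\eta_jM_{j-1}$, which gives the first bound. Let $d_j=|H_j(\xi+\zeta)-H_j(\xi)|/M_j$ and $t_j=e^{|\zeta|/r_j}-1$. The increments of the sine and the cosine are at most $t_j$, and $\eta_j\le\frac12$, so
\[
d_j\le(3+t_j)d_{j-1}+t_j .
\]
If $d_{j-1}\le e^{2|\zeta|/r_{j-1}}-1$, then $d_{j-1}\le t_j/4$ by convexity, and $d_j\le t_j(2+t_j)=e^{2|\zeta|/r_j}-1$. As $d_0=0$, this proves (\ref{Z}).

By Cauchy's estimates, the $j$-th derivatives of $Z_k$ and $W_k$ on the real axis are $O((Nr_k)^{-j}W_k)$, and that of $\arg Z_k$ is $O((Nr_k)^{-j})$. Also $W_k\le2r_k^{-\alpha}$. For large $N$, $W_k$ is therefore an $r$-weight for all $\eps\le r\le r_k$. Let $F_k^{(-1)}$ and $F_k^{(-2)}$ be the successive primitives of $F_k$ vanishing at $-i\infty$. Again by (\ref{Z}),
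\begin{equation}\label{F}
|F_k^{(j)}(\xi+iy)|\le Cr_k^{-j}W_k(\xi)\,e^{y/2r_k},\qquad y\le4r_k,\quad|j|\le2 .
\end{equation}

\noindent\emph{Step 2. The data.} Let $U_0=\frac12H_0(\xi^2-y^2)$ and
\[
U_k=\tfrac12\Re\big[F_k^{(-2)}(\xi+iy)+F_k^{(-2)}(\xi-iy)\big],\qquad U=U_0+\sum_{k\ge1}\chi_*(y/r_k)U_k\quad(y\le0).
\]
Each $U_k$ is harmonic and even in $y$, and
\begin{equation}\label{hess}
(\partial_{\xi\xi}-i\partial_{\xi y})(U_0+\dots+U_k)=H_k(\xi+iy).
\end{equation}
The series converges in $C^1$, and $\partial_yU(\cdot,0)=0$. Since $\eta_k\to0$, (\ref{Z}) gives $\sup W_k=r_k^{-o(1)}$. Hence $D^2U$ is locally in every $L^p$, up to the boundary.

The function $U$ is harmonic outside the disjoint layers $\Lambda_k=\{-4r_k<y<-r_k\}$. In $\Lambda_k$, (\ref{Z})--(\ref{hess}) give
\[
\Delta U=O(W_k),\qquad\eta_kU_{\xi y}=O(W_k/N),\qquad P:=\eta_k(U_{\xi\xi}-U_{yy})=2\eta_kH_{k-1}(\xi)+O(W_k/N).
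\]
Thus $1+P^2\asymp W_k^2$ for large $N$. Fix $0\le\chi_1\in C_c^\infty(-4,-1)$ equal to $1$ on $[-3,-2]$. In $\Lambda_k$ define
\[
a_2=N\eta_k\,\chi_1(y/r_k)\,s_k(\xi),\qquad E=\Delta U+2a_2U_{\xi y},\qquad a_1=-\frac{\eta_kEP}{1+P^2},
\]
and let $a_1=a_2=0$ outside the layers. Let $a$ be the identity matrix except for
\[
a_{11}=1+a_1,\qquad a_{dd}=1-a_1,\qquad a_{1d}=a_{d1}=a_2 .
\]
In $\Lambda_k$ we have $E=O(W_k)$, $a_1=O(\eta_k)$ and $2LU=E/(1+P^2)=O(1)$.

The part of $a-I$ carried by $\Lambda_k$ is smooth, is bounded by $CN\eta_k$, and has gradient at most $CN\eta_k/r_k$. By concavity, $\omega(r_k)\min(1,r/r_k)\le\omega(r)$. Two points meet at most two layers, so $a$ has modulus $CN\eta\,\omega$. For small $\eta$ this is at most $\omega$, and $\frac12I\le a\le2I$.

Extend $U$ to $y>0$ by $U(\xi,0)$, and put
\[
\Xi=(1-s)\chi,\qquad\mathcal C\varphi=\varphi\,(\partial_s+L)\Xi+a\nabla\Xi\cdot\nabla\varphi,\qquad f=-\one_{y<0}\,\Xi\,LU-\mathcal CU .
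\]
Then $f$ is bounded and $u=\Xi U$ solves (\ref{N}).\medskip

\noindent\emph{Step 3. The error.} Let $l$ be defined by $r_{l+1}<\eps\le r_l$. Put
\[
U^\sharp=\sum_{k=0}^lU_k(\xi,\min(y,0)),\qquad U^\eps=U+\chi_*(4y/\eps)(U^\sharp-U).
\]
For $y>0$ we have $\A U^\eps=H_l/2$. For $-\eps<y<0$, the function $LU^\sharp=a_1\Re H_l(\xi+iy)-a_2\Im H_l(\xi+iy)$ vanishes unless $y>-4r_{l+1}$, and there it is $O(W_{l+1})$ by (\ref{Z}). Where $\chi_*(4y/\eps)$ is not constant, $U-U^\sharp=\chi_*(y/r_{l+1})U_{l+1}$. Since $W_{l+1}\le3W_l$, (\ref{F}) shows that $\A U^\eps=O(W_l)$ for $-\eps<y<0$.

Moreover $U^\eps-U$ is $O(\eps^{2-\alpha})$, its gradient is $O(\eps^{1-\alpha})$, and $\partial_y\Xi=0$ near $y=0$. So the residual of $\Xi U^\eps$ in (\ref{P}) is
\[
\Xi\big(\tfrac12\one_{y>0}H_l+O(w_\eps W_l)\big)+o(1)\,\hat w_\eps .
\]
We use (\ref{rep}) with $\Gamma=1$, Lemmas \ref{layer} and \ref{comp}, and Lemma \ref{outer} with $\psi=H_l$ and $W=\sum_{k=1}^l(\eps/r_k)W_k$. For large $n$ we obtain
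\begin{equation}\label{err}
\frac{u^n(0,0)-u(0,0)}\eps\ge\sqrt{\frac\pi8}\,\av{H_l}-C\Big(1+\max_{k\le l}\av{W_k}\Big).
\end{equation}

\noindent\emph{Step 4. The gain at each scale.} We prove that, for $1\le k\le l$,
\begin{equation}\label{gain}
\av{D_k}\ge(cN-C)\,\eta_k\av{W_k}-C\frac\eps{r_k}\av{W_k}-Ce_k .
\end{equation}
Write $r=r_k$, $W=W_k$ and $I_k=r^{-1}\int_{-3r\le y\le-2r}Ws_k^2\,d\mu$. Take a smooth $\theta$ with $\theta=0$ on $(-\infty,-3]$ and $\theta'=1$ on $[-2,\infty)$, and let
\[
\varphi=rW\big[\theta(y/r)-\tfrac12\theta''(y/r)\,s_k^2\big].
\]
We have $r^2(s_k^2)''=2-4s_k^2+O(1/N)$ and $a-I=O(1/N)$. Hence
\[
\A\varphi=r^{-1}Ws_k^2\,\big(\theta''-\tfrac14\theta''''\big)(y/r)-\kappa W+O\big(w_rW/(Nr)\big).
\]
For large $N$, Lemmas \ref{adj} and \ref{comp} give
\begin{equation}\label{Ik}
I_k\ge c\av W-Ce_k .
\end{equation}

Next take the harmonic function $\varphi=\Im F_k^{(-1)}(\xi+iy)$ for $y\le0$. It satisfies $\partial_y\varphi(\cdot,0)=D_k$, and we extend it by $\varphi(\xi,0)+yD_k(\xi)$ for $y>0$. There $\A\varphi=-\kappa D_k+O(r^{-1}w_\eps W)$. By (\ref{F}) and Lemmas \ref{adj} and \ref{comp},
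\[
\av{D_k}=\int_{y<0}(a_1\varphi_{\xi\xi}+a_2\varphi_{\xi y})\,d\mu+O\Big(\frac\eps r\av W+e_k\Big).
\]
We split the integral into three parts.
\begin{itemize}
\item In $\Lambda_k$, (\ref{Z}) gives $\varphi_{\xi y}=\Re F_k'(\xi+iy)=r^{-1}W(e^{y/r}s_k+O(1/N))$. So the integral over $\Lambda_k$ is at least $cN\eta_kI_k-C\eta_k(\av W+e_k)$.
\item The layers $\Lambda_j$, $j>k$, lie in $\{y>-4r/N\}$, and the integrand is $O(N\eta_kW/r)$ there. By Lemma \ref{comp} at the scale $\max(r/N,\eps)$, they contribute $O((\eta_k+\eps/r)(\av W+e_k))$.
\item In $\Lambda_j$, $j<k$, concavity gives $N\eta_j\le N\eta_kr_j/r\le\eta_k(y/r)^2$. By (\ref{F}) the integrand is $O(\eta_kr^{-1}w_rW)$, so these layers contribute $O(\eta_k(\av W+e_k))$.
\end{itemize}
Together with (\ref{Ik}) and $N\eta_k\le1$, this proves (\ref{gain}).\medskip

\noindent\emph{Step 5. Summation.} Let $\Sigma_k=\sum_{j=1}^k\eta_j\av{W_j}$. From $W_k\le2+\eta_k\sum_{j<k}W_j$ we get $\av{W_k}\le C+\Sigma_{k-1}$. Summing (\ref{gain}) and using (\ref{mass}),
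\[
\av{H_k}\ge cH_0-C+(cN-C)\Sigma_k,\qquad0\le k\le l .
\]
We now fix $N$ and $H_0$ so large that $\av{H_k}\ge\Sigma_k$ and that the right-hand side of (\ref{err}) is at least $1+\Sigma_l$. Then we fix $\eta$. Since $2W_k\ge1+\eta_kH_{k-1}$, we have $\av{W_k}\ge c(1+\eta_k\Sigma_{k-1})$, that is,
\[
\Sigma_k\ge(1+c\eta_k^2)\Sigma_{k-1}+c\eta_k .
\]
Consequently
\[
\frac{u^n(0,0)-u(0,0)}\eps\ge1+c\sum_{k=1}^l\eta_k\prod_{k<j\le l}(1+c\eta_j^2).
\]
As $\eta_k=\eta\,\omega(N^{-k})$ and $\eps>r_{l+1}$, comparison of the sums with integrals bounds the right-hand side below by $c'\mathcal E_{c'}(\eps)$, with $c'>0$ depending on $N,\eta,\omega$ but not on $n$.\ \rule{0.5em}{0.5em}

\subsection{Proof of Corollary \ref{cor}}

$(i)$ Since $\omega(r)\to0$, we have $\int_\eps^1\omega^2\,dr/r=o(\log(1/\eps))$, so $\mathcal E_C(\eps)=\eps^{-o(1)}$. Under the Dini condition $\mathcal E_C$ is bounded.

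$(ii)$ Keep $G$ and $a$ from Theorem \ref{lower}. The map $f\mapsto(u^n-u)(0,0)$, defined on bounded Borel functions $f(t,x)$, is integration against a finite signed measure. This follows from It\^o's formula for $u^n$ and from the $L^p$ estimate for $u$. By Theorem \ref{lower} the total variation of this measure is at least $c\eps\,\mathcal E_c(\eps)$, and it equals the norm of the map on bounded continuous functions. If $\omega$ is not Dini, $\mathcal E_c(\eps)\to\infty$, and the uniform boundedness principle gives a bounded continuous $f$ as required.

Given $L_n$, choose a modulus with $\omega(n^{-1/2})^4\ge\log L_n/\log n$ for $n\ge2$. By (\ref{expE}), $\mathcal E_c(\eps)\ge c'\exp(c'\sqrt{\log n\log L_n})$. Thus $\mathcal E_c(\eps)/L_n\to\infty$, and the same argument applies.

$(iii)$ Choose $f_j,g_j$ satisfying (A$_3$), with growth bounds independent of $j$, which converge to $f,g$ locally uniformly. Let $u_j,u_j^n$ be the corresponding solutions. By Proposition \ref{exist}, the functions $R_j^n=(f_j-f)(\cdot,u_j^n)$ have polynomial growth uniformly in $j,n$, and they tend to $0$ as $j\to\infty$, locally uniformly and uniformly in $n$.

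Let $X$ solve (\ref{SDE}) on $[t,T]$ with $X_t=x\in\bar G$, and put $k_s=\int_t^sn(\delta\cdot\nabla\ell)(X_r)\,dr$. Let $Y$ be the solution of the BSDE of \cite{BMZ}, so that $Y_t=u^n(t,x)$. It\^o's formula for $e^{C(s+k_s)}|Y_s-u_j^n(s,X_s)|^2$, the monotonicity of $f$ and the Lipschitz property of $h$ give
\[
|u^n-u_j^n|^2(t,x)\le C\,\E\Big[e^{Ck_T}\Big(|g-g_j|^2(X_T)+\int_t^T|R_j^n|^2(s,X_s)\,ds\Big)\Big].
\]
The moments of $\sup|X|$ are bounded uniformly in $n,t,x$ \cite{BMZ}. So are the exponential moments of $k_T$, by It\^o's formula for $\ell(X)$. Hence $u_j^n\to u^n$ uniformly in $n,t,x$. The same computation with the reflected diffusion gives $u_j\to u$ uniformly. For fixed $j$, $u_j^n\to u_j$ uniformly by $(i)$, and the conclusion follows.\ \rule{0.5em}{0.5em}

\end{document}
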